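# On the general linear group of Tsirelson's space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the group of invertible operators on Tsirelson's space has continuum many connected components. The same holds for every infinite dimensional subspace of a convexified Tsirelson space, so Kuiper's theorem fails for weak Hilbert spaces. We also determine which products of cyclic permutations of intervals of the basis can be joined to the identity.

## §0. Introduction

Let $GL(X)$ be the group of invertible operators on a Banach space $X$, with the norm topology, and let $GL_0(X)$ be the component of the identity. Kuiper [K] proved that $GL(\ell_2)$ is contractible. Arlt [Ar] and Neubauer [N] did the same for $c_0$ and $\ell_p$, and Mityagin [M] gave a general criterion which covers many classical spaces. In the other direction, Douady [D] used the Fredholm index to show that the linear group of a sum of two incomparable spaces can be disconnected (see [L] and [HK] for developments). Further non-contractible groups come from James's space [ME] and from hereditarily indecomposable spaces [R].

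These results leave out Tsirelson's space $T$ ([T], [FJ]) and its $p$-convexifications $T^p$, where $T^1=T$. These spaces are reflexive, have unconditional bases and are isomorphic to their squares. They have no two totally incomparable infinite dimensional subspaces. Moreover $T^2$ is a weak Hilbert space [P]. To our knowledge it has been unknown whether their linear groups are contractible, or even connected. We show that they are neither.

**Theorem A.** *Let $X$ be an infinite dimensional real or complex Banach space. Suppose that $X$ or $X^*$ is isomorphic to a subspace of $T^p$ with $1\le p<\infty$, or to a subspace of a quotient of $T^p$ with $2\le p<\infty$. Then $GL(X)$ has exactly $2^{\aleph_0}$ components. In fact both $GL(X)/GL_0(X)$ and $K_1(B(X))$ contain a rational vector space of dimension $2^{\aleph_0}$.*

Here $K_1(B(X))$ is the direct limit of the groups $GL(X^n)/GL_0(X^n)$ under $U\mapsto U\oplus I$. The proof locates Douady's obstruction in an ultrapower of $X$ and transfers it back to $X$ by a diagonal argument.

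On $T$ the operators we produce are permutations of the basis $(t_n)$ with finite cycles. Our second result says how long the cycles have to be, in terms of the Schreier families $\mathcal S_\alpha$ of Alspach and Argyros [AA].

**Theorem B.** *Let $I_1<I_2<\cdots$ be finite intervals of positive integers, $I_j=[a_j,b_j]$. Define $U$ on complex Tsirelson space by*
$$Ut_n=t_{n+1}\quad(a_j\le n<b_j),\qquad Ut_{b_j}=t_{a_j},$$
*and $Ut_n=t_n$ for all other $n$. Then $U\in GL_0(T)$ if and only if there is $k\in\mathbb N$ such that $I_j\in\mathcal S_{\omega^k}$ for all but finitely many $j$.*

The maximal intervals in $\mathcal S_\omega$ already have lengths of Ackermann growth, and cycles of that size can still be joined to the identity. For an explicit operator outside $GL_0(T)$, let $I_j$ be the shortest interval which starts just after $I_{j-1}$ and belongs to none of $\mathcal S_{\omega},\mathcal S_{\omega^2},\dots,\mathcal S_{\omega^j}$.

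We follow [LT] for terminology and [CS] for facts about $T$. Theorems A and B are proved in §1 and §2, and some questions are collected in §3.

## §1. The proof of Theorem A

The norm of $T$ satisfies
$$\|x\|=\max\Big\{\|x\|_\infty,\ \tfrac12\sup\sum_{i=1}^n\|P_{E_i}x\|\Big\},$$
where the supremum is over $n\le E_1<\dots<E_n$ and $P_E$ is the basis projection onto the coordinates in $E$. The norm of $T^p$ is $\||x|^p\|_T^{1/p}$. No $T^p$ contains any $\ell_q$. We use four more known facts, in which $K$ is an absolute constant.

**(T1)** [CJT] If $J_1<J_2<\cdots$ are intervals, $k_i\in J_i$ and $x_i\in T^p$ is supported in $J_i$, then
$$K^{-1}\Big\|\sum\|x_i\|t_{k_i}\Big\|\le\Big\|\sum x_i\Big\|\le K\Big\|\sum\|x_i\|t_{k_i}\Big\|.$$
Treating odd and even terms separately, one sees that every subsequence $(t_{m_i})$ is equivalent to $(t_{m_{i+1}})$.

**(T2)** [CO] Allowing $E_1,\dots,E_n$ to be arbitrary disjoint subsets of $[n,\infty)$ in the implicit equation gives an equivalent norm on $T$. In particular, $n$ disjoint unit vectors of $T$ supported in $[n,\infty)$ are $K$-equivalent to the basis of $\ell_1^n$.

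**(T3)** ([CJT], [B]) The basis is equivalent to $(t_{n^2})$ and to each of its subsequences with bounded gaps.

**(T4)** ([J], [CS]) For each $k$ there is $n$ such that every $k$-dimensional subspace of $T^p$ supported in $[n,\infty)$ is $K$-isomorphic to a subspace of $\ell_p$.

For finite $F\subset\mathbb N$ put $d(F)=\|\sum_{n\in F}t_n^*\|_{T^*}$. This is the least constant for which $\sum_F|c_n|\le d(F)\|\sum_Fc_nt_n\|_T$. The function $d$ is monotone and subadditive, and $d(F)\le|F|$.

We first need a version for permutations of the criteria of [CJT] and [B] for the equivalence of subsequences.

**Lemma 1.1.** *Let $\pi$ be a permutation of $\mathbb N$ and let $C_m=\{u:u<m\le\pi(u)\}$. If $\sup_m d(C_m)<\infty$, then $t_u\mapsto t_{\pi(u)}$ defines a bounded operator on every $T^p$.*

*Proof.* It suffices to treat $T$. Choose $D\ge1$ with $d(C_m)\le D$ for all $m$. Let $|||\cdot|||$ be the norm obtained by allowing up to $2n$ disjoint subsets of $[n,\infty)$ in the implicit equation. It dominates $\|\cdot\|$. It is equivalent to $\|\cdot\|$, by (T2) applied to $\sum c_nt_{2n}$ and then (T3).

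We have $\|x\|=\sup_{f\in\mathcal N}f(|x|)$, where $\mathcal N$ is generated from the $t_n^*$ by the operations
$$f=\tfrac12(f_1+\dots+f_n),\qquad n\le \operatorname{supp}f_1<\dots<\operatorname{supp}f_n.$$
Regard $f\in\mathcal N$ as a function from $\mathbb N$ to $[0,1]$, and let $m=\min\operatorname{supp}f$. The restriction of $f\circ\pi$ to $[1,m)$ is supported in $C_m$, so it has dual norm at most $D$.

We claim that the remaining part $h(f)=(f\circ\pi)1_{[m,\infty)}$ satisfies $|||h(f)|||_*\le D$. This is clear for $f=t_n^*$. If $f$ is formed as above and $m_i=\min\operatorname{supp}f_i$, then
$$h(f)=\tfrac12\sum_{i=1}^n\big(h(f_i)+(f_i\circ\pi)1_{[m,m_i)}\big).$$
These $2n$ functionals have disjoint supports in $[n,\infty)$, and inductively each has dual norm at most $D$. The claim follows. Hence $(f\circ\pi)(|x|)\le2D|||x|||$ for every $f\in\mathcal N$. ∎

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For reflexive $X$, let $W(X)$ be the subspace of the ultrapower $X_{\mathcal U}$ given by the sequences with weak limit $0$ along $\mathcal U$. The relevant condition is
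$$\text{no infinite dimensional subspace of $X$ embeds into }W(X).\tag{1.1}$$

**Lemma 1.2.** *Let $X=E/F$ be infinite dimensional, where $F\subset E\subset T^p$ are closed subspaces.*

a) *$X$ has a complemented subspace isomorphic to the span of a subsequence of the basis of $T^p$.*

b) *If $F=\{0\}$ or $p\ge2$, then $X$ satisfies (1.1).*

*Proof.* a) By reflexivity there are weakly null sequences $(x_n)\subset X$ and $(x_n^*)\subset X^*=F^\perp/E^\perp$ with $x_n^*(x_n)=1$. Take bounded liftings $e_n\in E$ and $e_n^*\in F^\perp$. Pass to a subsequence along which both converge weakly. The limits lie in $F$ and $E^\perp$, so after subtracting them the liftings are weakly null.

Passing to a further subsequence, we may assume that $e_n$ and $e_n^*$ are supported, up to an error $2^{-n}$, in successive intervals $J_n$. We may also assume that $|x_n^*(x_l)|$ and $|x_l^*(x_n)|$ are at most $4^{-n}$ for $l<n$.

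Choose $m_n\in J_n$. By (T1), the formulas $ut_{m_n}=x_n$ and $vx=\sum x_n^*(x)t_{m_n}$ define bounded operators $u:[t_{m_n}]\to X$ and $v:X\to[t_{m_n}]$. Since $\|vu-I\|\le2\sum(n-1)4^{-n}<1$, part a) follows.

b) Every finite dimensional subspace of $W(T^p)$ embeds almost isometrically into every tail of $T^p$. By (T4), $W(T^p)$ embeds into an ultrapower of $\ell_p$, which is an $L_p(\mu)$. Every infinite dimensional subspace of $L_p(\mu)$ contains some $\ell_q$ ([A], [KM]). This settles the case $F=\{0\}$.

In general, subtracting weak limits from liftings shows that $W(X)$ is a quotient of $W(E)$. For $p\ge2$ it therefore has an equivalent norm with modulus of convexity of power type $p$, and hence has cotype $p$. By a), each infinite dimensional subspace of $X$ contains a copy of some $[t_{m_n}]$. The sequence $(t_{m_n})$ is unconditional and has an upper $\ell_p$ estimate. If its span had cotype $p$, it would be equivalent to the basis of $\ell_p$, which is impossible. ∎

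Let $G_r(X)$ be the set of products $A_1\cdots A_r$ with $\|A_i-I\|\le\frac12$ for all $i$. These sets increase with $r$, and their union is $GL_0(X)$. The next lemma is the main point of the proof.

**Lemma 1.3.** *Let $X$ be reflexive and satisfy (1.1). If $(V_n)\subset G_r(X)$, then the limit of $(V_n)$ along $\mathcal U$ in the weak operator topology is Fredholm of index $0$.*

*Proof.* All limits are weak operator limits along $\mathcal U$. They exist for bounded sequences, by reflexivity. Let $A=\lim A_n$, $B=\lim B_n$ and $C=\lim A_nB_n$. Then $C-AB$ is the composition of the operators
$$X\to W(X),\quad x\mapsto(B_nx-Bx)_n,$$
$$W(X)\to X,\quad(z_n)_n\mapsto\text{weak-}\lim_{\mathcal U}A_nz_n.$$
By (1.1) the first of these is strictly singular, and so $C-AB$ is strictly singular.

Now write $V_n=A_{1,n}\cdots A_{r,n}$ with $\|A_{i,n}-I\|\le\frac12$, and put $A_i=\lim A_{i,n}$. Then $\|A_i-I\|\le\frac12$, so $A_1\cdots A_r$ is invertible. By the first paragraph and induction, $\lim V_n-A_1\cdots A_r$ is strictly singular. Strictly singular perturbations preserve the Fredholm property and the index [LT, 2.c.10]. ∎

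*Proof of Theorem A.* The map $U\mapsto(U^*)^{-1}$ identifies $GL(X^n)$ with $GL((X^*)^n)$, so we may assume that $X$ itself is as in Lemma 1.2 b). Write $X=Y\oplus Z$, where $Y$ has a basis $(y_i)$ equivalent to a subsequence $(t_{m_i})$.

We choose intervals $I_j=[a_j,b_j]$ inductively. Take $a_j>b_{j-1}$ with $a_j\ge j!$, where $b_0=0$. Let $\mathcal F_j$ be the set of operators on $X^j=Y\oplus Z\oplus X^{j-1}$ which

- are the identity on $Z\oplus X^{j-1}$,
- permute the $y_i$ with $i<a_j$, and
- send $y_i$ to $y_{i+k}$ for all $i\ge a_j$, for some $k$ with $1\le k\le j\cdot j!$.

This set is finite, and its members are Fredholm of nonzero index.

There is $c_j\ge a_j$ such that no member of $G_j(X^j)$ agrees with a member of $\mathcal F_j$ on $[y_i]_{i\le c_j}\oplus Z\oplus X^{j-1}$. Otherwise, as $G_j(X^j)$ is bounded, some member of $\mathcal F_j$ would be the strong limit of a sequence in $G_j(X^j)$. This contradicts Lemma 1.3. That lemma applies to $X^j$ by Lemma 1.2, because $(T^p)^j$ is isomorphic to $T^p$. Choose $b_j\ge c_j+j\cdot j!$ with $|I_j|$ odd.

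Let $\Lambda$ be the group of integer sequences $\mathbf k=(k_j)$ with $\sup|k_j|/j!<\infty$, and let $\Lambda_0$ be the subgroup of finitely supported sequences. For $\mathbf k\in\Lambda$, let $U_{\mathbf k}$ rotate $(y_i)_{i\in I_j}$ cyclically by $k_j$ places for each $j$, and fix $Z$ and the remaining $y_i$.

Suppose first that $|k_j|\le j!$ for all $j$. For the corresponding permutation of $(t_n)$, each nonempty $C_m$ consists, for some $j$, of at most $j!$ integers, all at least $j!$. Thus $d(C_m)\le2$, and $U_{\mathbf k}$ is bounded by Lemma 1.1. Such sequences generate $\Lambda$. Hence $\mathbf k\mapsto U_{\mathbf k}$ is a homomorphism from $\Lambda$ into $GL(X)$.

If $\mathbf k\in\Lambda_0$, then $U_{\mathbf k}$ is an even permutation of finitely many $y_i$, and so it lies in $GL_0(X)$.

Let $\mathbf k\notin\Lambda_0$, and suppose that $U_{\mathbf k}$ is trivial in $K_1(B(X))$. Replacing $\mathbf k$ by $-\mathbf k$ if necessary, we may assume that $k_j>0$ infinitely often. For every large $j$ we have $U_{\mathbf k}\oplus I\in G_j(X^j)$, where the powers of $X$ carry the $\ell_2$-sum norm, and also $k_j\le j\cdot j!$. If in addition $k_j>0$, then $U_{\mathbf k}\oplus I$ agrees with a member of $\mathcal F_j$ on $[y_i]_{i\le c_j}\oplus Z\oplus X^{j-1}$. This contradicts the choice of $c_j$.

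Thus $\Lambda/\Lambda_0$ embeds into both $GL(X)/GL_0(X)$ and $K_1(B(X))$. Take an almost disjoint family of $2^{\aleph_0}$ infinite sets $N\subset\mathbb N$. For rational $q$, the sequence $(q\,j!\,1_N(j))_j$ is eventually integer valued, so it defines an element of $\Lambda/\Lambda_0$. These elements generate a rational vector space of dimension $2^{\aleph_0}$. Finally, the separable space $X$ carries only $2^{\aleph_0}$ operators. ∎

**Corollary 1.4.** *For complex scalars, $\pi_{2k}(GL(T^p))$ has cardinality $2^{\aleph_0}$ for all $k\ge0$.*

*Proof.* By Bott periodicity [W], $K_1(B(T^p))$ is the direct limit over $n$ of the groups $\pi_{2k}(GL((T^p)^n))$. Each of these is isomorphic to $\pi_{2k}(GL(T^p))$, so Theorem A gives the lower bound. There are only $2^{\aleph_0}$ continuous maps from a sphere into $GL(T^p)$. ∎

## §2. The proof of Theorem B

Scalars are now complex. The operator $U$ and its inverse are bounded by Lemma 1.1.

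The family $\mathcal S_0$ consists of the singletons and the empty set. The family $\mathcal S_{\alpha+1}$ consists of the unions $E_1\cup\dots\cup E_n$ with $n\le E_1<\dots<E_n$ and $E_i\in\mathcal S_\alpha$. A limit ordinal $\alpha<\omega^\omega$ has the form $\beta+\omega^{k+1}$, where $\beta$ is a multiple of $\omega^{k+1}$. Put $\alpha[n]=\beta+\omega^k n$ for $n\ge1$. Then $E\in\mathcal S_\alpha$ means that $E\in\mathcal S_{\alpha[n]}$ for some $n\le\min E$.

All these families are closed under taking subsets. For finite $k$, the family $\mathcal S_k$ is also closed under moving elements to the right. The definition of the norm gives
$$d(H_1\cup\dots\cup H_s)\le2^k\max_i d(H_i)\quad\text{if }H_1<\dots<H_s\text{ and }\{\min H_i\}_{i\le s}\in\mathcal S_k.\tag{2.1}$$

We first prove that the condition in Theorem B is sufficient. The idea is to dissect the polygon with vertex set $I_j$ into small polygons, and to use the usual description of a planar map by permutations of its half-edges.

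**Proposition 2.1.** *If $I_j\in\mathcal S_{\omega^k}$ for all large $j$, then $U\in GL_0(T)$.*

*Proof.* A bounded involution has the form $P-(I-P)$ for a projection $P$, and the path $P+e^{i\theta}(I-P)$ joins it to $I$. We may therefore discard finitely many cycles and all cycles of length at most two. So assume that $a_1\ge4$, and that $|I_j|\ge3$ and $I_j\in\mathcal S_{\omega^k}$ for all $j$.

*Step 1: a tree of intervals.* For each $j$ we build a finite tree of intervals $J$, each labelled by an ordinal $\alpha$ with $J\in\mathcal S_\alpha$. The root is $[a_j,b_j-1]$, labelled $\omega^k$. The singletons are the leaves.

Let $J$ be a node which is not a singleton, with label $\alpha$. As long as $\alpha$ is a limit ordinal, replace it by some $\alpha[n]$ with $n\le\min J$ and $J\in\mathcal S_{\alpha[n]}$. We arrive at a successor $\beta+1$. Divide $J$ into at most $\min J$ intervals from $\mathcal S_\beta$, and split off the singleton $\{\min J\}$ from the first of them. The resulting intervals are the children of $J$, and they are labelled $\beta$. There are at most $\min J+1$ of them. Inductively, all coefficients in the Cantor normal form of $\beta$ are at most $\min J$.

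Let $J_1\supset\dots\supset J_s$ be the non-leaf nodes of a branch, with minima $u_i$ and labels $\alpha_i$. Then $u_1<\dots<u_s$, and we claim that
$$\{u_2,\dots,u_s\}\in\mathcal S_k.\tag{2.2}$$
Indeed $\omega^k>\alpha_2>\dots>\alpha_s$, and the coefficients of $\alpha_i$ are less than $u_i$. We show by induction on $l\le k$ that, if the labels along an interval of indices in $[2,s]$ have the same coefficients of $\omega^l,\dots,\omega^{k-1}$, then the corresponding $u_i$ form a set in $\mathcal S_l$. For $l=0$ there is just one index. In passing from $l$ to $l+1$, note that the coefficient of $\omega^l$ is non-increasing along the interval. It therefore takes at most $u_i$ values, where $i$ is the first index. This completes the induction, and the case $l=k$ is (2.2).

*Step 2: a class of bounded permutations.* To each node $J$ attach a symbol $J^+$ *located* at $\min J$ and a symbol $J^-$ located at $\max J+1$. Call $J^+$ *outer* if $J$ is a root, and call $J^-$ *outer* if $J$ is a leaf.

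Each $v\in I_j$ is the location of exactly one outer symbol. It is the location of at most two symbols $J^+$ and at most $v-1$ symbols $J^-$. Identify the symbols located at $v$ with distinct integers in $B_v=[v^2,(v+1)^2)$, the outer one being $v^2$.

A symbol *belongs* to a non-leaf node $J$ if it is attached to $J$ or to a child of $J$. Call a permutation $\pi$ of $\mathbb N$ *local* if it moves only symbols and, for each symbol $x$, either $x$ and $\pi(x)$ have the same location or they belong to a common node.

We claim that local permutations are bounded on $T$. Let $m\in B_v$ and $x\in C_m\setminus B_v$. Then $x$ is located before $v$ and $\pi(x)$ is not. So $x$ belongs to one of the non-leaf nodes $J_1\supset\dots\supset J_s$ containing $v-1$. Let $u_i=\min J_i$ and $u_{s+1}=v-1$, and let $H_i$ be the set of symbols which belong to $J_i$ and are located before $v$.

The locations of the symbols in $H_i$ lie in $[u_i,u_{i+1}]$, and
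$$|H_i|\le2u_i+4\le u_i^2\le\min H_i.$$
Thus $d(H_i)\le2$ and $H_i<H_{i+2}$. Apply (2.1) and (2.2) separately to the even and the odd $i\ge2$. Adding $H_1$ and the symbols in $B_v$, we obtain $d(C_m)\le4+2^{k+2}$. Lemma 1.1 proves the claim.

*Step 3: the homotopy.* Let $\tau$ interchange $J^+$ and $J^-$ for every node $J$. It is a local involution, so $\tau\in GL_0(T)$.

Let $\varphi$ be the product of the disjoint cycles
$$(L_1^+,L_2^+,\dots,L_n^+,J^-),$$
where $J$ runs through the non-leaf nodes and $L_1<\dots<L_n$ are the children of $J$. These cycles involve exactly the symbols which are not outer. On the outer symbols define $\psi$ by $\psi(v^2)=(v-1)^2$ for $a_j<v\le b_j$ and $\psi(a_j^2)=b_j^2$, and let $\psi$ fix all other integers.

For every symbol $x$, the symbols $\varphi\psi(x)$ and $\tau(x)$ have the same location. Hence $\sigma=\varphi\psi\tau$ preserves locations.

A permutation with finite orbits is the product of two involutions which preserve those orbits. For $\sigma$ and for $\varphi$ these involutions are local. Therefore $\sigma,\varphi\in GL_0(T)$, and so $\psi\in GL_0(T)$. By (T3), the squares and the non-squares both span copies of $T$, and in this decomposition $\psi=U^{-1}\oplus I$. Thus $U\oplus I\in GL_0(T\oplus T)$.

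It remains to remove the second summand. Let $R$ interchange $t_n$ and $t_{n+1}$ whenever $n$ is odd and $n,n+1$ lie in the same $I_j$. This is a bounded involution. The permutation $RU$ fixes $t_n$ for every odd $n$ other than the $b_j$, and these $n$ form a set with bounded gaps. Since $T$ is isomorphic to $T\oplus T$, it follows from (T3) that $RU$ is similar to $RU\oplus I$. The latter lies in $GL_0(T\oplus T)$. Hence $RU$ and $U$ lie in $GL_0(T)$. ∎

For the converse we need a finite substitute for Lemma 1.3. We begin with two lemmas on Schreier sets.

Call a singleton *$0$-full*, and call $F$ *$(k+1)$-full* if it is the union of exactly $\min F$ successive $k$-full sets. The first lemma is the standard estimate for repeated averages (cf. [AMT]).

**Lemma 2.2.** *If $k\ge1$, $F$ is $k$-full and $\min F\ge4^k$, then $d(F)\ge2^{k-1}$.*

*Proof.* We show that every $k$-full set $F$ carries a probability $x$ such that $x(G)\le(2^k-1)/\min F$ for all $G\in\mathcal S_{k-1}$. For $k=1$ take the uniform probability.

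Let $F=F_1\cup\dots\cup F_n$ be $(k+1)$-full, and let $x$ be the average of the probabilities $x_i$ obtained for the $F_i$. Take a nonempty $G\subset F$ in $\mathcal S_k$, and let $F_l$ be the first piece which it meets. Then $G$ is a union of at most $\max F_l$ members of $\mathcal S_{k-1}$. Since $\min F_{i+1}\ge2\min F_i$ for all $i$, we get
$$nx(G)\le1+(2^k-1)(1+\tfrac12+\tfrac14+\cdots)=2^{k+1}-1.$$

By induction on $k$, the definition of the norm gives
$$\|x\|\le\sup_{G\in\mathcal S_{k-1}}\|P_Gx\|_{\ell_1}+2^{-k}\|x\|_{\ell_1}.$$
So if $\min F\ge4^k$, our probability has norm at most $2^{1-k}$. ∎

Call an interval *$\alpha$-large* if it is not in $\mathcal S_\alpha$. An $(\alpha+1)$-large interval is $\alpha$-large, and it has more elements than its minimum.

**Lemma 2.3.** *Let $R$ be an interval with $n=\min R\ge4$.*

a) *If $R$ is $(\beta+2)$-large, it contains $n$ successive $\beta$-large intervals.*

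b) *If $R$ is $(\beta+2l)$-large, it contains successive $\beta$-large intervals whose minima form an $l$-full set with least element $n$.*

*Proof.* Cut a $(\beta+1)$-large interval $J$ from the left into $s$ minimal $\beta$-large intervals and a remainder in $\mathcal S_\beta$. Each minimal interval is a member of $\mathcal S_\beta$ followed by one point. Hence $2s+1>\min J$, that is, $s\ge\frac12\min J$.

In a), it follows that $R$ contains two successive $(\beta+1)$-large intervals. The second has minimum at least $2n$, so it contains $n$ successive $\beta$-large intervals. The first of these can be enlarged so as to start at $n$. Then b) follows by induction on $l$. ∎

The next lemma is a finite form of the blocking method of Johnson and Zippin [JZ].

**Lemma 2.4.** *Given $r$ and $\varepsilon>0$, there is $n_0$ with the following property. Let $A_1,\dots,A_r$ be operators on $T$ of norm at most $2$, and let $R$ be an $\omega^{k+1}$-large interval with $\min R\ge n_0$. Then there are $u_1<\dots<u_{n+1}\le w$ in $R$ such that $\{u_1,\dots,u_n\}$ is $k$-full and, for $i\le n$ and $j\le r$,*
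$$\|P_{[u_{i+1},w]}A_jP_{[1,u_i)}\|\le\varepsilon,\qquad\|P_{[1,u_i)}A_jP_{[u_{i+1},w]}\|\le\varepsilon.\tag{2.3}$$

*Proof.* For intervals $J'\subset J$ with $u=\min J<\min J'$, write $J\to J'$ if all the operators $P_{J'}A_jP_{[1,u)}$ and $P_{[1,u)}A_jP_{J'}$ have norm at most $\varepsilon$.

*Claim.* If $\beta$ is a multiple of $\omega$, $J$ is $(\beta+\omega)$-large and $u=\min J\ge n_0$, then $J\to J'$ for some $\beta$-large $J'$.

Put $l=\lfloor u/2\rfloor-2$. The interval $J$ is $(\beta+u)$-large, so by Lemma 2.3 a) it contains $u$ successive $(\beta+2l+1)$-large intervals. The last of them has minimum at least $2^u\ge4^l$. Inside it, Lemma 2.3 b) gives successive $\beta$-large intervals $L_s$, $s\in F$, where $s=\min L_s$ and $F$ is $l$-full. By Lemma 2.2, $d(F)\ge2^{l-1}$.

The $m$-th largest coordinate of $x\in T$ has modulus at most $4\|x\|/m$. Therefore
$$\|x\|_{\ell_2}\le6\|x\|.\tag{2.4}$$
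If $\|z\|\le2$, then by (T1) and (2.4) at most $(12Ku/\varepsilon)^2$ indices $s$ satisfy $\|P_{L_s}z\|>\varepsilon/u$.

Now let $\|z^*\|\le2$ and $F'=\{s:\|z^*P_{L_s}\|>\varepsilon/u\}$. For $s\in F'$ choose a unit vector $x_s$ supported in $L_s$ with $z^*(x_s)>\varepsilon/u$. For $c_s\ge0$, (T1) gives
$$\frac{\varepsilon}{u}\sum_{F'}c_s\le2\Big\|\sum_{F'}c_sx_s\Big\|\le2K\Big\|\sum_{F'}c_st_s\Big\|.$$
Thus $d(F')\le2Ku/\varepsilon$.

Apply these two bounds to $z=A_jt_m$ and $z^*=A_j^*t_m^*$, for $j\le r$ and $m<u$. On the union of the exceptional sets, $d$ is at most
$$ru\big((12Ku/\varepsilon)^2+2Ku/\varepsilon\big).$$
If $n_0$ is large enough this is less than $2^{l-1}$. So some $s\in F$ is not exceptional, and $J'=L_s$ proves the claim.

Now let $\beta$ be a multiple of $\omega^{k+1}$, and let $R_1$ be $(\beta+\omega^{k+1})$-large with $\min R_1\ge n_0$. Then there is a chain $R_1\to\dots\to R_{n+1}$ such that $R_{n+1}$ is $\beta$-large and $\{\min R_i\}_{i\le n}$ is $k$-full. For $k=0$ this is the claim. For $k>0$, the interval $R_1$ is $(\beta+\omega^ku)$-large with $u=\min R_1$, and we apply the case $k-1$ exactly $u$ times in succession.

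To finish, take $\beta=0$, $R_1=R$, $u_i=\min R_i$ and $w=\max R_{n+1}$. ∎

Write $\pi_1$ for the absolutely summing norm. The approximation in the next proof is Johnson's [J].

**Lemma 2.5.** *There is $C$ such that the following holds for all large $w$. If $E\subset T$ is a subspace supported in $(w,\infty)$ and $\dim E\le w$, then $\pi_1(S|_E)\le C\|S\|$ for every operator $S:T\to\ell_2$.*

*Proof.* By Grothendieck's theorem, every operator from $\ell_1$ to $\ell_2$ has summing norm at most an absolute constant times its norm.

Let $N=(9w^4)^w$. For large $w$ we have $(w,N]\in\mathcal S_3$, so $P_{(w,N]}T$ is $8$-isomorphic to an $\ell_1^n$. We may therefore assume that $E$ is supported beyond $N$.

Take an Auerbach basis $(x_i)$ of $E$ and put $g=\sum|x_i|$, so that $\|g\|\le w$. Round the values of each $x_i/g$ to within $w^{-2}$, using a grid of at most $9w^4$ points. This gives vectors $y_i$ with $\|x_i-y_i\|\le1/w$, all lying in the span of at most $N$ disjoint restrictions of $g$. By (T2) this span is $K$-isomorphic to an $\ell_1^n$.

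The map $x_i\mapsto x_i-y_i$ has nuclear norm at most $1$, and so the map $x_i\mapsto y_i$ has norm at most $2$. Their sum is the inclusion of $E$ into $T$, and the estimate follows. ∎

*Proof of Theorem B.* Proposition 2.1 gives sufficiency. Conversely, suppose that $U=A_1\cdots A_r$ with $\|A_i-I\|\le\frac12$. Put
$$\eta=\frac{2^{-r}}7,\qquad\varepsilon=\frac{\eta}{r2^r},\qquad L=2r+1,\qquad D=\frac{6K^2Cr2^r}{\eta},$$
and choose $k$ with $2^{k-1}>L(D+1)$. We show that $I_j\in\mathcal S_{\omega^{k+1}}$ for all large $j$.

Suppose not. Apply Lemma 2.4 to an $\omega^{k+1}$-large $I_j$ whose minimum exceeds $n_0$ and $4^k$ and is large enough for Lemma 2.5. Let $P=P_{[1,w]}$ and $Q_i=P_{[1,u_i)}$, and put
$$G=(PA_1P)\cdots(PA_rP),\qquad\Delta=PUP-G.$$
The operator $G$ is invertible on $PT$, with $\|G^{-1}\|\le2^r$. Applying (2.3) to one factor at a time gives, for $i+r\le n+1$,
$$\|(P-Q_{i+r})GQ_i\|\le\eta,\qquad\|Q_iG(P-Q_{i+r})\|\le\eta.\tag{2.5}$$
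Also
$$\Delta=\sum_{i=1}^{r-1}PA_1\cdots A_i(I-P)A_{i+1}PA_{i+2}P\cdots A_rP.$$
Each term passes through a subspace of dimension at most $w$ supported in $(w,\infty)$. By Lemma 2.5,
$$\pi_1(S\Delta)\le Cr2^r\|S\|\quad\text{for all }S:T\to\ell_2.\tag{2.6}$$

*Claim.* One of the intervals $J_i=[u_i,u_{i+L})$, $i+L\le n+1$, satisfies $\|P_{J_i}\Delta P_{J_i}\|\le\eta$.

We use the argument of Lindenstrauss and Pełczyński [LP]. If the claim fails, choose unit vectors $x_i$ and unit functionals $x_i^*$, supported in $J_i$, with $|x_i^*(\Delta x_i)|>\eta$. Restrict $i$ to one residue class modulo $L$, so that the $J_i$ are successive. By (T1) and (2.4), the operator $Sx=(x_i^*(x))_i$ from $T$ to $\ell_2$ has norm at most $6K$. Now (2.6) and (T1) give
$$\eta\sum|c_i|\le\sum\|S\Delta(c_ix_i)\|\le6K^2Cr2^r\Big\|\sum c_it_{u_i}\Big\|.$$
So $d$ is at most $D$ on the set of these $u_i$. Summing over the residue classes and adding the last few points, we get $d(\{u_1,\dots,u_n\})\le L(D+1)$. This contradicts Lemma 2.2 and proves the claim.

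Fix $i$ as in the claim. Let $m=u_{i+r}$, $Q=P_{[1,m)}$ and $Q'=P_{[1,m]}$. Then
$$GQ-Q'G=(P-Q')GQ-Q'G(P-Q).$$
By (2.5), multiplying either term on the right-hand side by $P_{J_i}$ on both sides changes it by at most $2\eta$. Replacing $G$ by $U$ then changes it by at most $\eta$, by the claim. After these changes both terms vanish, because $Ut_l=t_{l+1}$ for $l\in J_i$. Hence $\|GQ-Q'G\|\le6\eta$, and on $PT$ we have
$$\|GQG^{-1}-Q'\|\le6\eta2^r<1.$$
Projections at distance less than $1$ have equal rank. These two have ranks $m-1$ and $m$, a contradiction. ∎

## §3. Open problems

We have not determined the full homotopy type of $GL(T)$. In particular Corollary 1.4 says nothing about odd dimensions.

**Problem 1.** For complex scalars, is $GL_0(T)$ simply connected? Is $K_0(B(T))=0$?

All the components of $GL(T)$ found above contain permutations of the basis.

**Problem 2.** Does every component of $GL(T)$ contain such a permutation?

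For quotients, our proof of (1.1) needs $p\ge2$.

**Problem 3.** Which infinite dimensional quotients of $T$, if any, have a contractible linear group?
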